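\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\cd}{\mathsf{CD}}
\newcommand{\rcd}{\mathsf{RCD}}
\newcommand{\be}{\mathsf{BE}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\di}{\,\mathrm{d}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
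\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the equivalence of distributional\\ and synthetic Ricci curvature lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Mondino and Ryborz. On a complete weighted Riemannian manifold with metric and weight of class $C^0\cap W^{1,2}_{\loc}$, the condition $\cd(K,N)$ amounts to a distributional lower bound on the Bakry-\'Emery $N$-Ricci tensor together with a growth condition on the measure.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a smooth connected $n$-dimensional manifold $M$ without boundary, with a Riemannian metric $g$ and a measure $\mu=e^{-V}\vol_g$. In terms of the Christoffel symbols, the Ricci tensor is
\begin{equation}\label{eq:Ric}
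\Ric_{jk}=\partial_p\Gamma^p_{jk}-\partial_j\Gamma^p_{pk}+\Gamma^s_{jk}\Gamma^p_{ps}-\Gamma^s_{kp}\Gamma^p_{js},
\end{equation}
and, for $N\in[n,\infty]$, the Bakry-\'Emery $N$-Ricci tensor is
\begin{equation}\label{eq:RicN}
\Ric_{\mu,N}=\Ric+\Hess V-c_N\,\mathrm{d}V\otimes\mathrm{d}V .
\end{equation}
Here $c_N=1/(N-n)$ if $n<N<\infty$, and $c_n=c_\infty=0$. As usual, a lower bound on $\Ric_{\mu,n}$ includes the requirement that $V$ be constant.

When $g$ and $V$ are only of class $C^0\cap W^{1,2}_{\loc}$, the inequality $\Ric_{\mu,N}\ge Kg$ can be read in two ways. The formulas above still define distributions \cite{LM}, and one may ask for the inequality in that sense. Alternatively, one may ask that the metric measure space $(M,\sfd_g,\mu)$ satisfy the curvature-dimension condition $\cd(K,N)$ of Lott-Villani \cite{LV} and Sturm \cite{St}. Every such space satisfies the growth condition
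\begin{equation}\label{eq:growth}
\int_M e^{-c\,\sfd_g(o,x)^2}\di\mu(x)<\infty\qquad\text{for some } c>0,\ o\in M .
\end{equation}

The two readings were first compared by Kunzinger, Oberguggenberger and Vickers \cite{KOV}, for metrics of class $C^1$ and $C^{1,1}$. The general result is due to Mondino and Ryborz \cite{MR}, and it is the subject of this paper.

\begin{maintheorem}[see Theorem \ref{thm:equiv}]\label{thm:main}
Let $g$ be a continuous Riemannian metric on $M$ whose Christoffel symbols are in $L^2_{\loc}$, with $(M,\sfd_g)$ complete. Let $V\in C^0\cap W^{1,2}_{\loc}(M)$, $\mu=e^{-V}\vol_g$, $K\in\R$ and $N\in[n,\infty]$. Then the following two statements are equivalent:
\begin{itemize}
\item[$\mathrm{(i)}$] $(M,\sfd_g,\mu)$ satisfies $\cd(K,N)$.
\item[$\mathrm{(ii)}$] $\Ric_{\mu,N}\ge Kg$ in the sense of distributions, and \eqref{eq:growth} holds.
\end{itemize}
\end{maintheorem}

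\begin{remark}[On the assumptions]
In \cite{MR}, completeness is part of the definition of a metric measure space. The growth condition is phrased there as $\int e^{-W^2}\di\mu\le1$ for some Lipschitz function $W\ge0$, which is equivalent to \eqref{eq:growth}. We need no sign condition on $V$.
\end{remark}

Kunzinger, Ohanyan and Vardabasso \cite{KOVa} found a simpler proof of (ii)$\Rightarrow$(i) for locally Lipschitz metrics without weight, by smoothing the metric. The proof below covers both implications at the regularity of Theorem \ref{thm:main}.

\textbf{Ideas of the proof and plan of the paper.}
Like \cite{MR}, we start from the known equivalence between $\cd(K,N)$ and the Bochner inequality $\be(K,N)$ on infinitesimally Hilbertian spaces (Theorem \ref{thm:BE}). This is the only deep result that we quote, and no statement of \cite{MR} is used. Section \ref{sec:dist} rewrites the distributional bound as an integral inequality for bounded $W^{1,2}$ vector fields, through a classical formula of Yano \cite{Ya}. Section \ref{sec:first} identifies the Cheeger energy.

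For (i)$\Rightarrow$(ii), proved in Section \ref{sec:forward}, we test the Bochner inequality on polynomials of degree at most two in a chart. The linear ones show that the Ricci tensor is a measure with non-negative singular part. The quadratic ones give the sharp bound on its density. Both the representation by measures and the optimal choice of Hessian appear in \cite[Sec.\ 6]{MR}, and the latter is classical in the smooth case (see \cite{St2}). The simplification is that countably many polynomials realise all $2$-jets at almost every point, up to a limit in the coefficients. This treats all $N$ at once. It dispenses with the second order calculus of \cite{Gi}, the approximation of vector fields by test vector fields, De Giorgi-Nash-Moser theory, normal coordinates and covering arguments, all of which enter in \cite{MR}.

For (ii)$\Rightarrow$(i), proved in Section \ref{sec:backward}, the issue is that $\be(K,N)$ concerns functions in the domain of the Laplacian, whose Hessians need not be in $L^2_{\loc}$ for a general metric in our class (Remark \ref{rem:example}). In \cite[Thm.\ 7.1]{MR} these functions are reached through a density statement from \cite[Sec.\ 5.2]{MR}, where $\cd(K,\infty)$ is a standing assumption. We therefore prove the required regularity directly from the distributional bound. The device, set up in Section \ref{sec:second}, is to approximate the Laplace equation by equations with the \emph{bounded} flux $\nabla v/(1+\e|\nabla v|)$, to which the inequality of Section \ref{sec:dist} applies. Estimating the derivative of a flux by its divergence is a known technique for quasilinear equations; see Cianchi-Maz'ya \cite{CM} and Guarnotta-Mosconi \cite{GM}. The scheme of deducing $\be(K,N)$ from a local Bochner inequality and a regularity statement is familiar from almost smooth spaces \cite{Ho,HS}.

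\subsection*{Notation}
Throughout, $M,g,V,\mu,K,N$ are as in Theorem \ref{thm:main}. Since $\partial_lg_{ij}=g_{ik}\Gamma^k_{jl}+g_{jk}\Gamma^k_{il}$, we have $g\in C^0\cap W^{1,2}_{\loc}$. In a chart we write $\mu=m\di x$, so that $m=e^{-V}\sqrt{\det g}$.

The symbols $\nabla$, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to $g$. We regard $\nabla X$ and $\Hess v=\nabla\nabla v$ as endomorphisms, with the Hilbert-Schmidt norm. Divergence and Laplacian are the weighted ones:
\[
\dv X=m^{-1}\partial_i(mX^i)=\tr\nabla X-\langle\nabla V,X\rangle,\qquad \Delta=\dv\nabla .
\]
Coordinate derivatives are denoted by $D$ and measured in the Euclidean norm, and $\Delta_0=\sum_i\partial_i^2$. We write $T[\varphi]$ for the action of a distribution, and we abbreviate
\[
Q(X):=K|X|^2+c_N\langle\nabla V,X\rangle^2 .
\]

\section{Distributional curvature and an integral Bochner formula}\label{sec:dist}

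Let $\A$ denote the functions, or the vector fields, of class $L^\infty_{\loc}\cap W^{1,2}_{\loc}$, and $\A_c$ those with compact support. A sequence \emph{converges boundedly} if it converges in $W^{1,2}_{\loc}$ and is bounded in $L^\infty_{\loc}$. Mollifications of an element of $\A$ converge boundedly. By dominated convergence, products of boundedly convergent sequences converge boundedly, and expressions of the form $f\,Df'$ and $f\,Df'\,Df''$ in such sequences converge in $L^1_{\loc}$.

As $\Gamma^p_{pk}=\partial_k\log\sqrt{\det g}$, formulas \eqref{eq:Ric} and \eqref{eq:RicN} show that the components of $\Ric_{\mu,\infty}$ are
\[
R_{jk}=\partial_p\Gamma^p_{jk}-\partial_j\partial_k\log m+\Gamma^p_{jk}\,\partial_p\log m-\Gamma^s_{kp}\Gamma^p_{js}.
\]
This is symmetric in $j,k$, and is a sum of first derivatives of $L^2_{\loc}$ functions and of $L^1_{\loc}$ functions. Hence $R_{jk}$ acts on $\A_c$, continuously under bounded convergence with supports in a fixed compact set.

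\begin{definition}\label{def:dist}
We write $\Ric_{\mu,N}\ge Kg$ if, in every chart,
\begin{equation}\label{eq:def}
R_{jk}[\varphi X^jX^k]\ge\int\varphi\,Q(X)\di x
\end{equation}
for all smooth $X$ and all $0\le\varphi\in C_c^\infty$, and if moreover $V$ is constant when $N=n$.
\end{definition}

By mollification, \eqref{eq:def} then holds for all $X\in\A$ and $0\le\varphi\in\A_c$. In particular, it makes no difference whether one tests against smooth multiples of $\mathrm{d}x$, of $\vol_g$ or of $\mu$. For $X\in\A$ and $\phi\in\A_c$ set
\[
\B(X,\phi):=\int\Big(\phi\big((\dv X)^2-\tr(\nabla X\circ\nabla X)\big)+\big\langle(\dv X)X-\nabla_XX,\nabla\phi\big\rangle\Big)\di\mu .
\]

\begin{proposition}\label{prop:yano}
In every chart, $R_{jk}[\phi\,mX^jX^k]=\B(X,\phi)$. Consequently, if $\Ric_{\mu,N}\ge Kg$, then on every open subset of $M$
\begin{equation}\label{eq:main}
\B(X,\phi)\ge\int\phi\,Q(X)\di\mu\qquad\text{for all } X\in\A,\ 0\le\phi\in\A_c .
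\end{equation}
\end{proposition}

\begin{proof}
For smooth $g,V,X,Y$, commuting covariant derivatives gives
\[
\dv(\nabla_YX)-Y(\dv X)=\tr(\nabla X\circ\nabla Y)+\Ric_{\mu,\infty}(X,Y).
\]
Take $Y=\phi X$ and integrate against $\mu$. Since $\tr(\nabla X\circ\nabla Y)=\phi\tr(\nabla X\circ\nabla X)+\langle\nabla_XX,\nabla\phi\rangle$, this is the claimed identity. In general, mollify $g,V,X,\phi$. Each side involves only first derivatives of these data, at most quadratically, and so passes to the limit. Finally, \eqref{eq:main} follows from \eqref{eq:def} with $\varphi=\phi m$ and a partition of unity, as $\B$ is linear in $\phi$.
\end{proof}

\section{First order calculus}\label{sec:first}

\subsection{The Cheeger energy}

Let $W^{1,2}(M)$ consist of the $f\in W^{1,2}_{\loc}$ with $f,|\nabla f|\in L^2(\mu)$, and let $\lip f$ denote the local Lipschitz constant. We use the following facts from \cite{AGS1}. The Cheeger energy $\Ch$ is the $L^2$-lower semicontinuous envelope of $\frac12\int(\lip f)^2\di\mu$ on Lipschitz functions. It equals $\frac12\int|\nabla f|_w^2\di\mu$, where the minimal weak upper gradient $|\nabla f|_w$ lies below every weak $L^2$ limit of $\lip f_j$ with $f_j\to f$ in $L^2$. The space is \emph{infinitesimally Hilbertian} if $\Ch$ is quadratic.

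Since $g$ is continuous, we have (cf.\ \cite{Bu}):
\begin{itemize}
\item[$(*)$] for $x\in M$ and $\lambda>1$, on a small coordinate ball around $x$ the distance $\sfd_g$ is $\lambda$-bi-Lipschitz to the distance of the constant metric $g(x)$.
\end{itemize}
Thus $(M,\sfd_g)$ is a complete, locally compact length space, and its closed balls are compact. We fix the compactly supported $1$-Lipschitz cut-off functions
\[
\eta_k:=\min\{1,(k-\sfd_g(o,\cdot))^+\}.
\]

\begin{proposition}\label{prop:first}
The space $C_c^\infty(M)$ is dense in $W^{1,2}(M)$. The domain of $\Ch$ in $L^2$ is $W^{1,2}(M)$, and $|\nabla f|_w=|\nabla f|$ a.e. Every $f\in W^{1,2}(M)$ with $|\nabla f|\le1$ a.e.\ has a $1$-Lipschitz representative.
\end{proposition}

\begin{proof}
By $(*)$ and Rademacher's theorem, a Lipschitz function $f$ is differentiable a.e., with $\lip f=|\nabla f|$ a.e. Multiplying by $\eta_k$ and mollifying in charts gives the density of $C_c^\infty$. Hence $|\nabla f|_w\le|\nabla f|$ for $f\in W^{1,2}(M)$. Conversely, the Dirichlet integral is $L^2$-lower semicontinuous, so $\Ch(f)<\infty$ implies $f\in W^{1,2}(M)$ and $\int|\nabla f|^2\di\mu\le2\Ch(f)$. The two gradients therefore agree.

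If $|\nabla f|\le1$ a.e., then $f$ is of class $W^{1,\infty}_{\loc}$ in charts. By $(*)$, its continuous representative is $\lambda^2$-Lipschitz near each point, for every $\lambda>1$. In a length space this makes it $1$-Lipschitz.
\end{proof}

So $(M,\sfd_g,\mu)$ is infinitesimally Hilbertian and its Laplacian is $\Delta$, with domain
\[
D(\Delta)=\{u\in W^{1,2}(M):\Delta u\in L^2(\mu)\}.
\]
We write $P_t=e^{t\Delta}$. Both $P_t$ and $(1-\Delta)^{-1}$ preserve positivity and are contractions in $L^\infty$ and in $W^{1,2}(M)$.

\subsection{Curvature-dimension conditions}

We call $\phi$ \emph{admissible} if $0\le\phi\in D(\Delta)$ and $\phi,\Delta\phi\in L^\infty$. The condition $\be(K,N)$ asks that
\begin{equation}\label{eq:BE}
\int\Big(\tfrac12|\nabla u|^2\Delta\phi-\phi\langle\nabla u,\nabla\Delta u\rangle\Big)\di\mu\ \ge\ \int\phi\Big(K|\nabla u|^2+\tfrac1N(\Delta u)^2\Big)\di\mu
\end{equation}
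for every admissible $\phi$ and every $u\in D(\Delta)$ with $\Delta u\in W^{1,2}(M)$. If also $\phi\Delta u\in W^{1,2}(M)$, an integration by parts gives
\begin{equation}\label{eq:parts}
-\int\phi\langle\nabla u,\nabla\Delta u\rangle\di\mu=\int\Delta u\,\big(\phi\Delta u+\langle\nabla u,\nabla\phi\rangle\big)\di\mu .
\end{equation}

We need $\cd(K,N)$ and its reduced version $\cd^*(K,N)$ only through the next theorem, where $\cd^*(K,\infty)$ means $\cd(K,\infty)$.

\begin{theorem}\label{thm:BE}
Consider an infinitesimally Hilbertian metric measure space whose measure has full support and is finite on bounded sets. Suppose that every Sobolev function with $|\nabla f|_w\le1$ has a $1$-Lipschitz representative. Let $K\in\R$ and $N\in[1,\infty]$.
\begin{itemize}
\item[$\mathrm{(a)}$] $\cd^*(K,N)$ holds if and only if \eqref{eq:growth} and $\be(K,N)$ hold. In this case $\||\nabla P_tf|_w\|_{L^\infty}\le e^{-Kt}\||\nabla f|_w\|_{L^\infty}$ for all Sobolev functions $f$.
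\item[$\mathrm{(b)}$] $\cd(K,N)$ implies $\cd^*(K,N)$, and the converse holds if $N>1$.
\end{itemize}
\end{theorem}

Part (a) is proved in \cite{AGS2,AGS3,AGMR} for $N=\infty$, and in \cite[Thm.\ 7]{EKS} and \cite{AMS} for $N<\infty$. For (b) see \cite{BS} and \cite{CaMi,Li}, which apply by \cite{RS}. By Proposition \ref{prop:first}, the theorem applies to $(M,\sfd_g,\mu)$.

\section{Second order calculus}\label{sec:second}

No curvature bound is assumed in this section.

\subsection{Truncated gradients}

For $v\in W^{1,2}_{\loc}\cap W^{2,1}_{\loc}$, the Hessian $\Hess v=g^{-1}(D^2v-\Gamma\, Dv)$ is self-adjoint and locally integrable. Given $\e\in(0,1]$, define the \emph{$\e$-truncated gradient} $X$ of $v$ by
\begin{equation}\label{eq:trunc}
X:=a\nabla v,\qquad a:=\frac1{1+\e|\nabla v|}\in(0,1].
\end{equation}
Note that $|X|\le1/\e$.

\begin{lemma}\label{lem:trunc}
Let $\nu=\nabla v/|\nabla v|$, with $\nu=0$ where $\nabla v=0$, and let $B=a\,\mathrm{Id}-a(1-a)\langle\nu,\cdot\rangle\nu$. Then $X\in W^{1,1}_{\loc}$ and, almost everywhere,
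\[
\nabla X=B\circ\Hess v,\qquad a^2\,\mathrm{Id}\le B\le a\,\mathrm{Id},\qquad \tr(\nabla X\circ\nabla X)\ge a|\nabla X|^2 .
\]
\end{lemma}

\begin{proof}
In a chart, $X=F(g,Dv)$ with $F(g,\xi)=g^{-1}\xi/(1+\e|\xi|_g)$. The map $F$ is $C^1$. For $g$ in a compact set of positive definite matrices it satisfies, uniformly in $\xi$,
\begin{equation}\label{eq:F}
\partial_\xi F=Bg^{-1},\qquad |F|+|\partial_gF|\le C/\e .
\end{equation}
So the chain rule applies. Together with $\nabla g=0$ and $\e a|\nabla v|=1-a$, it gives $\nabla X=B\circ\Hess v$.

The eigenvalues $b_i$ of $B$ belong to $\{a,a^2\}$, so $b_j\ge ab_i$ for all $i,j$. If $(H_{ij})$ is the symmetric matrix of $\Hess v$ in an orthonormal eigenbasis of $B$, then
\[
\tr(\nabla X\circ\nabla X)=\sum_{i,j}b_ib_jH_{ij}^2\ge a\sum_{i,j}b_i^2H_{ij}^2=a|\nabla X|^2 .\qedhere
\]
\end{proof}

\subsection{Approximation by bounded fluxes}

\begin{proposition}\label{prop:approx}
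Let $u\in D(\Delta)\cap L^\infty$. Every point has a coordinate neighbourhood $U$ on which there are functions $v_j\in W^{2,2}(U)$ and numbers $\e_j\to0$ such that the $\e_j$-truncated gradients $X_j=a_j\nabla v_j$ belong to $\A$ and satisfy
\begin{equation}\label{eq:approx}
X_j\rightharpoonup\nabla u\ \text{ in }L^2(U),\qquad \frac1{a_j}\to1\ \text{ in }L^1(U),\qquad \sup_j\int_U\Big(\frac{|X_j|^2}{a_j}+(\dv X_j)^2\Big)\di\mu<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Take a smooth cut-off function $\chi$, supported in a coordinate cube and equal to $1$ near the given point. As $u$ is bounded,
\[
\Delta(\chi u)=\chi\Delta u+2\langle\nabla\chi,\nabla u\rangle+u\Delta\chi\in L^2 .
\]
Replace $u$ by $\chi u$. Away from $\supp\chi$, interpolate $g$ and $V$ with the Euclidean metric and with $0$, and extend them periodically. We may thus work on the torus $\T^n$. Set
\[
f:=u-m\Delta u\in L^2,\qquad \gamma:=|Dg|+|Dm|\in L^2 .
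\]
Integrals and the $L^2$ norm $\|\cdot\|$ are taken with respect to $\mathrm{d}x$ in this proof. The constants $c,C>0$ depend only on $g,m,f$.

\textbf{Step 1: the approximating equation.}
For $\e,\delta\in(0,1]$ let $\Phi(s)=\int_0^s\frac{r}{1+\e r}\di r$, and let $v\in W^{1,2}(\T^n)$ minimise the convex coercive functional
\[
\int\Big(\tfrac12v^2+\tfrac\delta2|Dv|^2+m\,\Phi(|\nabla v|)-fv\Big).
\]
With $a$ and $X$ as in \eqref{eq:trunc}, the Euler-Lagrange equation is
\begin{equation}\label{eq:EL}
v-\delta\Delta_0v-\partial_i(mX^i)=f .
\end{equation}
Test it with $v$, and use $|\nabla v|\le1+2a|\nabla v|^2$ and $1/a-1=\e|\nabla v|$. This gives
\begin{equation}\label{eq:energy}
\int\big(v^2+\delta|Dv|^2+a|\nabla v|^2\big)\le C,\qquad \int\Big(\frac1a-1\Big)\le C\e .
\end{equation}

\textbf{Step 2: $v\in W^{2,2}$.}
Write $\tau_hw=w(\cdot+h)-w$. The map $\xi\mapsto F(g,\xi)$ is monotone, being the gradient of a convex function. Hence, by \eqref{eq:F},
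\[
\tau_h(mX)\cdot\tau_hDv\ge-C\e^{-1}\big(|\tau_hg|+|\tau_hm|\big)|\tau_hDv| .
\]
Testing \eqref{eq:EL} with $\tau_{-h}\tau_hv$ now gives $\delta\|\tau_hDv\|\le|h|\,(\|f\|+C\e^{-1}\|\gamma\|)$. So $v\in W^{2,2}$, and $X\in W^{1,2}\cap L^\infty$ by the chain rule.

\textbf{Step 3: choice of $\delta$.}
By \eqref{eq:F} and the bound $B\ge a^2\,\mathrm{Id}$,
\[
\sum_{i,k}\partial_k(mX^i)\,\partial_i\partial_kv\ge c\,a^2|D^2v|^2-C\e^{-1}\gamma\,|D^2v| .
\]
On the torus, the left-hand side has the same integral as $\partial_i(mX^i)\Delta_0v$, and $\|\Delta_0v\|=\|D^2v\|$. Multiplying \eqref{eq:EL} by $-\Delta_0v$ and integrating, we therefore find
\[
\int(\delta+a^2)|D^2v|^2\le C\int\big(|v-f|+\e^{-1}\gamma\big)|D^2v| .
\]
Apply the Cauchy-Schwarz inequality with weight $\delta+a^2$ and multiply by $\delta$:
\begin{equation}\label{eq:visc}
\delta^2\|D^2v\|^2\le C\|v-f\|^2+\frac C{\e^2}\int\gamma^2\,\frac{\delta}{\delta+a^2}.
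\end{equation}
Fix $\e$ and let $\delta\to0$. The factor $\delta/(\delta+a^2)$ is at most $\min\{1,\sqrt\delta/a\}$, so it tends to $0$ in measure by \eqref{eq:energy}. By dominated convergence, the last integral in \eqref{eq:visc} tends to $0$. Choose $\delta=\delta(\e)\le\e$ such that this integral is at most $\e^2$. Then $\|\delta\Delta_0v\|\le C$, and \eqref{eq:EL} gives $\|\dv X\|\le C$. Since $|X|^2/a=a|\nabla v|^2$, the last two claims in \eqref{eq:approx} follow from this and \eqref{eq:energy}.

\textbf{Step 4: the limit $\e\to0$.}
As $|X|^2\le a|\nabla v|^2$, along a sequence $\e_j\to0$ we have $v_j\rightharpoonup w$ and $X_j\rightharpoonup Y$ in $L^2$. By \eqref{eq:energy},
\[
|\nabla v_j-X_j|=\e_ja_j|\nabla v_j|^2\to0\ \text{ in }L^1,\qquad \delta(\e_j)Dv_j\to0\ \text{ in }L^2 .
\]
Hence $w\in W^{1,2}$ with $\nabla w=Y$, and \eqref{eq:EL} becomes $w-\partial_i(mg^{ik}\partial_kw)=f$. This equation has only one solution in $W^{1,2}(\T^n)$, namely $u$. So $Y=\nabla u$.
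\end{proof}

\section{$\rcd$ implies the distributional lower bound}\label{sec:forward}

\begin{theorem}\label{thm:forward}
If $(M,\sfd_g,\mu)$ satisfies $\cd^*(K,N)$, then $\Ric_{\mu,N}\ge Kg$.
\end{theorem}

\begin{proof}
\textbf{Step 1: smooth functions.}
Let $f,\phi\in C_c^\infty(M)$ with $\phi\ge0$. Then $\nabla f\in\A_c$ and $f\in D(\Delta)$. We claim that
\begin{equation}\label{eq:smooth}
\B(\nabla f,\phi)\ge\int\phi\Big(K|\nabla f|^2+\tfrac1N(\Delta f)^2-|\Hess f|^2\Big)\di\mu .
\end{equation}
The function $\phi_s=\frac1s\int_0^sP_r\phi\di r$ is admissible, because $\Delta\phi_s=(P_s\phi-\phi)/s$. By Theorem \ref{thm:BE}(a) its gradient is bounded, and \eqref{eq:BE} holds. We may therefore apply \eqref{eq:BE} and \eqref{eq:parts} to $u=P_tf$ and $\phi_s$.

As $t\to0$, we have $\nabla P_tf\to\nabla f$ and $\Delta P_tf\to\Delta f$ in $L^2$. Since $|\nabla f|^2\in W^{1,2}(M)$, we obtain
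\[
\int\Big(\phi_s(\Delta f)^2+\big\langle\Delta f\,\nabla f-\tfrac12\nabla|\nabla f|^2,\nabla\phi_s\big\rangle\Big)\di\mu\ge\int\phi_s\Big(K|\nabla f|^2+\tfrac1N(\Delta f)^2\Big)\di\mu .
\]
As $s\to0$, $\phi_s\to\phi$ boundedly. The limiting inequality is \eqref{eq:smooth}, because $\frac12\nabla|\nabla f|^2=\nabla_{\nabla f}\nabla f$.

\textbf{Step 2: linear polynomials.}
Fix a chart and define $S^{ij}[\varphi]:=R_{kl}[\varphi\,m\,g^{ik}g^{jl}]$ for $\varphi\in\A_c$. Apply \eqref{eq:smooth} to a polynomial $f$, cut off outside $\supp\phi$. By Proposition \ref{prop:yano},
\begin{equation}\label{eq:poly}
S^{ij}\,\partial_if\,\partial_jf\ge\Big(K|\nabla f|^2+\tfrac1N(\Delta f)^2-|\Hess f|^2\Big)\mu
\end{equation}
as distributions. The right-hand side has a locally integrable density. Take $f=\xi\cdot x$ with $\xi\in\R^n$. Non-negative distributions are Radon measures, so $S^{ij}\xi_i\xi_j$ is a signed Radon measure with non-negative singular part. By polarisation,
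\[
S^{ij}=s^{ij}\mu+\sigma^{ij},
\]
where $s^{ij}\in L^1_{\loc}$ and the measures $\sigma^{ij}$ are singular. Letting $\xi$ run through $\mathbb{Q}^n$, we see that the density of $(\sigma^{ij})$ with respect to $\sum|\sigma^{ij}|$ is positive semidefinite.

\textbf{Step 3: quadratic polynomials.}
Compare the absolutely continuous parts in \eqref{eq:poly}. Outside a single null set, the resulting pointwise inequality holds for all polynomials of degree at most two with rational coefficients. By continuity in the coefficients, it holds there for real coefficients too. At a fixed point, such a polynomial can have any differential $\xi$ and any self-adjoint Hessian. Choose the Hessian $t\,\mathrm{Id}$, and put $b=\langle\mathrm{d}V,\xi\rangle$. Then $\Delta f=nt-b$, so at almost every point
\[
s^{ij}\xi_i\xi_j\ge K|\xi|^2+\tfrac1N(nt-b)^2-nt^2\qquad\text{for all }\xi\in\R^n,\ t\in\R .
\]
If $N=n$, the last two terms add up to $b^2/n-2bt$. This forces $b=0$, so $V$ is constant. For every $N$, the choice $t=-c_Nb$ now gives
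\[
s^{ij}\xi_i\xi_j\ge K|\xi|^2+c_Nb^2 .
\]

Finally, let $X$ and $\varphi$ be as in Definition \ref{def:dist}, and put $X_i=g_{ik}X^k$. The mollifications of $\varphi\,m^{-1}X_iX_j$ converge both uniformly and boundedly, so $S^{ij}$ acts on this function by integration. Therefore
\[
R_{kl}[\varphi X^kX^l]=S^{ij}[\varphi\,m^{-1}X_iX_j]\ge\int\varphi\,s^{ij}X_iX_j\di x\ge\int\varphi\,Q(X)\di x .\qedhere
\]
\end{proof}

\section{The distributional lower bound implies $\rcd$}\label{sec:backward}

\begin{proposition}\label{prop:hess}
Assume $\Ric_{\mu,N}\ge Kg$, and let $u\in D(\Delta)\cap L^\infty$. Then $u\in W^{2,1}_{\loc}$ and $\Hess u\in L^2_{\loc}$.
\end{proposition}

\begin{proof}
Take $U$, $X_j$, $a_j$ from Proposition \ref{prop:approx}, and let $0\le\eta\in C_c^\infty(U)$. By Lemma \ref{lem:trunc} and \eqref{eq:main} with $\phi=\eta^2$,
\[
\int\eta^2a_j|\nabla X_j|^2\di\mu\le\int\Big(\eta^2(\dv X_j)^2+|K|\eta^2|X_j|^2+2\eta|\nabla\eta||X_j|\big(|\dv X_j|+|\nabla X_j|\big)\Big)\di\mu .
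\]
We absorb the last term by means of
\[
2\eta|\nabla\eta||X_j||\nabla X_j|\le\tfrac12\eta^2a_j|\nabla X_j|^2+2|\nabla\eta|^2\,|X_j|^2/a_j .
\]
By \eqref{eq:approx}, $\sqrt{a_j}\,\nabla X_j$ is then bounded in $L^2_{\loc}(U)$. Let $H$ be the weak limit of a subsequence. Since $(a_j^{-1/2}-1)^2\le a_j^{-1}-1$, we also have $a_j^{-1/2}\to1$ in $L^2(U)$. Thus, in the sense of distributions,
\[
DX_j=a_j^{-1/2}\big(\sqrt{a_j}\,\nabla X_j\big)-\Gamma X_j\ \longrightarrow\ H-\Gamma\,\nabla u\in L^1_{\loc}(U).
\]
So $\nabla u\in W^{1,1}_{\loc}\cap L^2_{\loc}$, and its covariant derivative is $H$. By the product rule, $Du=g\nabla u$ is in $W^{1,1}_{\loc}$ as well.
\end{proof}

\begin{theorem}\label{thm:backward}
If $\Ric_{\mu,N}\ge Kg$, then $(M,\sfd_g,\mu)$ satisfies $\be(K,N)$.
\end{theorem}

\begin{proof}
Let $u\in D(\Delta)$ with $\Delta u\in W^{1,2}(M)$. We may assume that $u$ and $\Delta u$ are bounded. Indeed, choose $h_j\in C_c^\infty$ converging to $u-\Delta u$ in $W^{1,2}(M)$, and set $u_j=(1-\Delta)^{-1}h_j$. Then $u_j$ and $\Delta u_j=u_j-h_j$ are bounded and converge to $u$ and $\Delta u$ in $W^{1,2}(M)$, so \eqref{eq:BE} passes to the limit.

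Write $H=\Hess u$, which is in $L^2_{\loc}$ by Proposition \ref{prop:hess}. Write also $w=|\nabla u|$ and $b=\langle\nabla V,\nabla u\rangle$, so that $\Delta u=\tr H-b$.

\textbf{Step 1: a local inequality.}
Let $X$ be the $\e$-truncated gradient of $u$. By Lemma \ref{lem:trunc},
\[
\nabla X=B\circ H,\qquad \dv X=a\Delta u-a(1-a)\langle H\nu,\nu\rangle .
\]
Since $X$ is bounded, $X\in\A$. As $\e\to0$, the quantities $X$, $\nabla X$, $\dv X$ converge a.e.\ to $\nabla u$, $H$, $\Delta u$. They are dominated by $w$, $|H|$, $|\Delta u|+|H|$ respectively. Passing to the limit in \eqref{eq:main}, we get
\begin{equation}\label{eq:local}
\int\Big(\phi(\Delta u)^2+\langle\Delta u\,\nabla u-H\nabla u,\nabla\phi\rangle\Big)\di\mu\ge\int\phi\big(|H|^2+c_Nb^2+Kw^2\big)\di\mu
\end{equation}
for every $0\le\phi\in\A_c$ with $w|\nabla\phi|\in L^2$.

The choice $\phi=\eta_k^2$ and Young's inequality bound $\int\eta_k^2|H|^2\di\mu$ independently of $k$. Hence $H\in L^2(\mu)$. By the chain rule, $w\in W^{1,2}(M)$, with $|\nabla w|\le|H|$ and $w\nabla w=H\nabla u$.

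\textbf{Step 2: admissible test functions.}
Let $\phi$ be admissible and let $z=\min\{w,k\}$. Testing $\Delta\phi$ against $\phi z^2$ and against $z^2$ gives
\[
\int z^2|\nabla\phi|^2\di\mu=-\int\big(\phi z^2\Delta\phi+2\phi z\langle\nabla z,\nabla\phi\rangle\big)\di\mu,\qquad
\int z^2\Delta\phi\di\mu=-2\int z\langle\nabla z,\nabla\phi\rangle\di\mu .
\]
By Young's inequality, the first identity bounds $z|\nabla\phi|$ in $L^2$ independently of $k$. So $w|\nabla\phi|\in L^2$. Letting $k\to\infty$ in the second identity, we then find
\begin{equation}\label{eq:half}
\frac12\int w^2\Delta\phi\di\mu=-\int\langle H\nabla u,\nabla\phi\rangle\di\mu .
\end{equation}
Now apply \eqref{eq:local} to $\eta_k\phi$ and let $k\to\infty$. By dominated convergence, \eqref{eq:local} holds for $\phi$. Its left-hand side equals that of \eqref{eq:BE}, by \eqref{eq:parts} and \eqref{eq:half}. On the right-hand side, the Cauchy-Schwarz inequality gives
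\[
|H|^2+c_Nb^2\ge\tfrac1n(\tr H)^2+c_Nb^2\ge\tfrac1N(\tr H-b)^2=\tfrac1N(\Delta u)^2 ,
\]
where $b=0$ if $N=n$. This proves \eqref{eq:BE}.
\end{proof}

We can now conclude.

\begin{theorem}\label{thm:equiv}
Under the assumptions of Theorem \ref{thm:main}, each of the conditions $\cd(K,N)$ and $\cd^*(K,N)$ holds if and only if $\Ric_{\mu,N}\ge Kg$ and \eqref{eq:growth} holds.
\end{theorem}

\begin{proof}
For $\cd^*(K,N)$, combine Theorems \ref{thm:BE}(a), \ref{thm:forward} and \ref{thm:backward}. For $\cd(K,N)$, use Theorem \ref{thm:BE}(b). This leaves only the case $N=n=1$ of the implication from the distributional bound to $\cd(K,1)$. There $V$ is constant and $\Ric=0$, so $K\le0$. Moreover $M$ is isometric to a line or a circle, with a multiple of the length measure. These spaces satisfy $\cd(0,1)$, and hence $\cd(K,1)$.
\end{proof}

\subsection*{A remark on the regularity of the Hessian}

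\begin{remark}\label{rem:example}
Proposition \ref{prop:hess} fails without the curvature bound, as an example in the spirit of \cite{JMV} shows. Near the origin of $\R^2$, in polar coordinates, take $V=0$ and
\[
g=\mathrm{d}r^2+\Big(\frac{rL}{L-1}\Big)^2\mathrm{d}\theta^2,\qquad u=rL\cos\theta,\qquad\text{where } L=\log\frac1r .
\]
In Cartesian coordinates, $g-\mathrm{Id}=O(1/L)$ and $Dg=O(1/(rL))$, so $g\in C^0\cap W^{1,2}$. The function $u$ is bounded and of class $W^{1,2}$. It is harmonic away from the origin, and hence weakly harmonic, since a point has zero capacity. But $|\nabla u|=L-1$, so $|\Hess u|\ge1/r$, which is not square integrable.
\end{remark}

\end{document}
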